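\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Optimal Sparsity of Compactly Supported Directional Framelets]{The Optimal Sparsity of Directional Framelets Derived from Compactly Supported Refinable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many directional transforms first apply a finitely supported wavelet or framelet filter bank and then split each subband into directions. We determine how sparsely such a transform can represent piecewise smooth functions on $\R^d$. Whatever splitting is used, the energy outside the $N$ largest coefficients is at least of order $N^{-2/d}$ in the worst case, already for indicator functions of balls. In the plane this is the rate of ordinary wavelets. In particular, contourlets built on a finitely supported orthogonal pyramid cannot reach the curvelet rate. The exponent $2/d$ is sharp in every dimension. For $d\ge 3$ we attain it, without logarithmic loss, by compactly supported tensor product complex tight framelets with increasing directionality. These framelets improve on the wavelet rate $N^{-1/(d-1)}$, and no nonseparable design of the same kind does better. The exponent cannot be raised by using filters of length $o(j)$ at level $j$.
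\end{abstract}

\maketitle

\section{Introduction and Motivations}

Directional framelets are designed to represent edges more efficiently than tensor product real-valued wavelets while keeping a fast filter bank algorithm. The dual tree complex wavelet transform \cite{SBK}, contourlets \cite{DV} and tensor product complex tight framelets \cite{HZ} all have this aim. Han, Mo and Zhao \cite{HMZ} showed that tensor product complex tight framelets can have both compact support and directionality. Their construction has four directions in the plane, and they proposed finitely supported filter banks with increasing directionality as the next problem. More directions were obtained in \cite{HMZZ}. These papers measure directionality by frequency separation and by numerical experiments. In this paper we determine how much it can gain in the representation of edges.

We first fix some notation. Throughout, $d\ge 2$, $\wh f(\xi):=\int f(x)e^{-ix\cdot\xi}dx$, and $f_{j;k}:=2^{jd/2}f(2^j\cdot-k)$. A countable family $X\subset L_2(\R^d)$ is a Bessel sequence with bound $C$ if $\sum_{\psi\in X}|\la f,\psi\ra|^2\le C\|f\|_2^2$ for all $f$. It is a tight frame if the sum always equals $\|f\|_2^2$. For a filter $u$ on $\Z^d$, put $\wh u(\xi):=\sum_ku(k)e^{-ik\cdot\xi}$. Finitely supported filters $\{a;b_1,\dots,b_s\}$ with $\wh a(0)=1$ form a tight framelet filter bank if
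\[
\wh a(\xi)\ol{\wh a(\xi+\pi\nu)}+\sum_{\mu=1}^s\wh{b_\mu}(\xi)\ol{\wh{b_\mu}(\xi+\pi\nu)}=\delta_{\nu,0},\qquad \nu\in\{0,1\}^d.
\]
In this case $\wh\phi(\xi):=\prod_{j\ge1}\wh a(2^{-j}\xi)$ and $\wh{\psi^\mu}(2\xi):=\wh{b_\mu}(\xi)\wh\phi(\xi)$ define compactly supported functions in $L_2(\R^d)$. The functions $\phi(\cdot-k)$ and $\psi^\mu_{j;k}$, with $j\ge0$ and $k\in\Z^d$, form a tight frame \cite{DHRS}.

To obtain more directions at finer levels, one transforms each subband again. Let $G_{j,\mu}$ be frames for $\ell_2(\Z^d)$ with common frame bounds. Then
\begin{equation}\label{subband}
X=\{\phi(\cdot-k):k\in\Z^d\}\cup\Big\{\sum_{k\in\Z^d}g(k)\psi^\mu_{j;k}:\ j\ge0,\ 1\le\mu\le s,\ g\in G_{j,\mu}\Big\}
\end{equation}
is a frame for $L_2(\R^d)$, and it is tight if all $G_{j,\mu}$ are tight. We place no other restriction on $G_{j,\mu}$. Its elements may be nonseparable or infinitely supported, and they need not be shifts of a few filters.

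Our lower bound holds for a still larger class. For a finite set $\Phi\subset L_2(\R^d)$, let $S_j(\Phi)$ be the closed span of $\{\varphi_{j;k}:\varphi\in\Phi,\ k\in\Z^d\}$. We say that a Bessel sequence $X$ is \emph{based on} $\Phi$ if there are $A>0$ and a nonempty open set $O\subset\R^d$ such that, for all large $j$,
\begin{equation}\label{based}
\sum_{\psi\in X\cap S_j(\Phi)}|\la f,\psi\ra|^2\ge A\|f\|_2^2\qquad\text{whenever }\supp\wh f\subset 2^jO.
\end{equation}
That is, the elements available at mesh size $2^{-j}$ resolve some band of frequencies of size $2^j$. If $O$ has diameter less than $2\pi$ and $\supp\wh f\subset2^jO$, Parseval's identity gives
\begin{equation}\label{parseval}
\sum_{k\in\Z^d}|\la f,\varphi_{j;k}\ra|^2=(2\pi)^{-d}\int|\wh f(\xi)|^2|\wh\varphi(2^{-j}\xi)|^2d\xi.
\end{equation}
Take $\varphi=\psi^\mu\ne0$ and a small ball on which $|\wh{\psi^\mu}|$ is bounded below. Since $\psi^\mu_{j;k}\in S_{j+1}(\{\phi\})$, we see that every frame \eqref{subband} is based on $\{\phi\}$. The same is true if the second transform mixes the subbands of boundedly many consecutive levels.

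We model edges by the following class $\mathcal E_\rho$, where $0<\rho\le 1/16$. It consists of the functions $f=f_0+f_1\chi_\Omega$, where $f_0,f_1$ are supported in $[-2,2]^d$ and have supremum norms and Lipschitz constants at most $1$, and $\Omega\subset[-1,1]^d$ is open. We require that each point of $\partial\Omega$ be the origin of orthonormal coordinates $(t,u)\in\R\times\R^{d-1}$ in which, for $|t|,|u|<\rho$, the set $\Omega$ is given by
\begin{equation}\label{chart}
t>\gamma(u),\qquad\text{where }\gamma\in C^1,\quad\gamma(0)=0,\quad|\nabla\gamma(u)|\le|u|/\rho.
\end{equation}
Every $C^2$ domain in $[-1,1]^d$ qualifies for some $\rho$. By a \emph{random ball} we mean a ball $B=B(x,R)$ with $(x,R)$ uniformly distributed in $\{|x|\le\frac12\}\times[\frac18,\frac12]$. For these balls, $\chi_B\in\mathcal E_\rho$.

Sparsity is measured by the energy outside the $N$ largest coefficients:
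\[
E_N(f;X):=\inf_{\Lambda\subset X,\ \#\Lambda\le N}\ \sum_{\psi\in X\setminus\Lambda}|\la f,\psi\ra|^2.
\]
For a tight frame, $E_N$ bounds the squared error of reconstruction from the $N$ largest coefficients. For an orthonormal basis it equals the squared error of best $N$-term approximation.

For piecewise $C^2$ functions with $C^2$ edges, wavelets and framelets with a fixed set of generators give the classical rate $N^{-1/(d-1)}$. Curvelets \cite{CD} and shearlets \cite{GL,KL,KLL} give the optimal rate $N^{-2/(d-1)}$, up to logarithms, in dimensions two and three. Those in \cite{CD,GL} are bandlimited, and those in \cite{KL,KLL} use sheared copies of a compactly supported generator. For filter bank constructions, Do and Vetterli \cite{DV} derived the rate $N^{-2}(\log N)^3$ for compactly supported contourlets under a hypothesis on directional vanishing moments. Contourlets have since been listed among the optimally sparse systems; see, for example, \cite{KLLs}. This leads to three questions.

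\begin{enumerate}
\item[Q1:] Can a frame derived from a compactly supported refinable function attain the rate of curvelets, if the directional filters are designed well enough?
\item[Q2:] If not, what is its best possible rate, and how much is lost by using tensor products?
\item[Q3:] Does it help to let the underlying filter bank change with the level?
\end{enumerate}

The answer to Q1 is negative.

\begin{theorem}\label{thm:lower}
Let $X$ be a Bessel sequence in $L_2(\R^d)$ based on a finite set of compactly supported functions. Then there is $c>0$ such that a random ball $B$ satisfies
\[
\Prob\big\{E_N(\chi_B;X)\ge cN^{-2/d}\big\}\ge c\qquad\text{for every }N\ge1.
\]
In particular, $\limsup_{N\to\infty}N^{2/d}E_N(\chi_B;X)\ge c$ with probability at least $c$.
\end{theorem}

When different levels are orthogonal, the reconstruction error obeys the same bound.

\begin{cor}\label{cor:error}
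Let $\phi$ be a compactly supported refinable function with orthonormal integer shifts and $\wh\phi(0)=1$, and write $S_j:=S_j(\{\phi\})$. Let $X$ be a union of tight frames for $S_0$ and for the spaces $S_j\ominus S_{j-1}$, $j\ge1$. Then there is $c>0$ such that, for every $N\ge1$, with probability at least $c$,
\[
\inf_{\Lambda\subset X,\ \#\Lambda\le N}\Big\|\chi_B-\sum_{\psi\in\Lambda}\la\chi_B,\psi\ra\psi\Big\|_2^2\ge cN^{-2/d}.
\]
\end{cor}

The compactly supported contourlet tight frames of \cite{DV} have this form. Hence their worst-case rate is no better than $N^{-1}$, for every choice of the orthogonal directional filter banks. The next theorem answers Q2.

\begin{theorem}\label{thm:upper}
Let $\{a;b_1,\dots,b_s\}$ be a finitely supported tight framelet filter bank on $\Z$ whose refinable function satisfies $|\wh\phi(\xi)|\le C(1+|\xi|)^{-1}$. For every $d\ge2$, its $d$-fold tensor product gives rise to a tight frame $X$ of the form \eqref{subband} with the following properties.
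\begin{enumerate}
\item[(i)] All filters are finitely supported, and every element of $X$ is a tensor product of compactly supported univariate functions. The redundancy is at most $2^d$ times that of the tensor product framelet.
\item[(ii)] $\sup_{f\in\mathcal E_\rho}E_N(f;X)\le C_\rho N^{-2/d}$ for all $N\ge1$.
\end{enumerate}
\end{theorem}

Thus the best exponent in the whole class is exactly $2/d$, and tensor products lose nothing. For images, directionality can improve only the constant. For three-dimensional data, it raises the exponent from $1/2$ to $2/3$, while shearlets have exponent $1$. Concerning Q3, we prove the following.

\begin{theorem}\label{thm:nonstat}
Let $\phi_j\in L_2(\R^d)$ be supported in $\{|x|\le L_j\}$, where $L_j\ge1$, and satisfy $|\wh{\phi_j}|\le1=\wh{\phi_j}(0)$ on $\R^d$. Let $X$ be a Bessel sequence satisfying \eqref{based} with $S_j(\{\phi_j\})$ in place of $S_j(\Phi)$. If $\sup_{f\in\mathcal E_\rho}E_N(f;X)=O(N^{-p})$ for some $p>2/d$, then $\liminf_{j\to\infty}L_j/j>0$.
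\end{theorem}

For nonstationary tight framelets \cite{HS} one has $\wh{\phi_j}(\xi)=\prod_{m\ge1}\wh{a_{j+m}}(2^{-m}\xi)$. If $a_j$ is supported within distance $o(j)$ of the origin, then $L_j=o(j)$, so the exponent $2/d$ cannot be exceeded. We prove only the necessity of linear growth.

The cause of the lower bounds is aliasing. The spectrum of a curvelet is a needle pointing at the origin. In $S_j(\Phi)$, compact support forces copies of this needle, translated by vectors in $2^{j+1}\pi\Z^d$, and the copies no longer point at the origin. We show that no shape of the spectrum makes both the original and its copies respond sparsely enough to a sphere.

Aliasing was recognized as a defect of contourlets in \cite{LD,NO}, but we know of no earlier bound on the rate derived from it. Lower bounds for systems with a prescribed scaling law were proved, also using a disc, by Sch\"afer \cite{S}. Our argument assumes nothing about the shape of the elements; its last step follows the idea of the uncertainty principle of Donoho and Stark \cite{DS}. The frequency tiling in Theorem~\ref{thm:upper} is that of wave atoms \cite{DY,V}, and the windowed Fourier frames used to realize it are standard \cite{DGM}.

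Our lower bounds concern the coefficients of a fixed transform. They do not cover adaptive choices of basis, such as bandlets \cite{PM}, or approximation from a redundant family with freely chosen coefficients. The constant $c$ can be small when the aliasing is weak.

In Section~2 we prove a quantitative lower bound for families with aliasing. In Section~3 we show that compact support always produces aliasing, and we deduce Theorems~\ref{thm:lower} and~\ref{thm:nonstat} and Corollary~\ref{cor:error}. Section~4 contains the construction, the proof of Theorem~\ref{thm:upper}, and examples.

\section{A Lower Bound for Sparsity of Families with Aliasing}

Let $K\subset\Z^d\setminus\{0\}$ be finite and nonempty, and put $K_0:=K\cup\{0\}$. The Hessian of $\xi\mapsto|\xi|$ is $H(\xi):=|\xi|^{-1}(I-|\xi|^{-2}\xi\xi^{\mathsf T})$. We call an open ball $O=B(\xi_0,r)$ \emph{admissible} for $K$ if $|\xi_0+2\pi k|>3r$ for $k\in K_0$ and if, for every $k\in K$, the matrix $H_k:=H(\xi_0+2\pi k)-H(\xi_0)$ is invertible and
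\begin{equation}\label{hessian}
\|H(\xi+2\pi k)-H(\xi')-H_k\|\le\tfrac12\|H_k^{-1}\|^{-1},\qquad\xi,\xi'\in B(\xi_0,3r).
\end{equation}

Every nonempty open set contains an admissible ball. Indeed, for almost every $\xi_0$ the vectors $\xi_0$ and $\xi_0+2\pi k$ are linearly independent and have different lengths. On their span, $H_k$ is the difference of two symmetric rank one maps with different kernels, so it is invertible there. On the orthogonal complement, it is a nonzero multiple of the identity. It remains to take $r$ small.

The main result of this section is the following.

\begin{theorem}\label{thm:alias}
Let $O$ be admissible for $K$. There is a constant $C_1$, depending only on $d$, $K$ and $O$, with the following property. Let $h,A>0$. Let $\beta_k\in C_c^\infty(O)$, $k\in K_0$, have all derivatives of orders $0,\dots,d+2$ bounded by $1$. Let $Y$ be a Bessel sequence with bound $1$ such that
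\begin{gather}
\beta_0(\xi)\wh\psi(h\xi)=\sum_{k\in K}\beta_k(\xi)\wh\psi(h(\xi+2\pi k))\quad\text{a.e., for every }\psi\in Y,\label{alias}\\
\sum_{\psi\in Y}|\la f,\psi\ra|^2\ge A\|f\|_2^2\quad\text{whenever }\supp\wh f\subset hO.\label{resolve}
\end{gather}
Put $\eps:=A\|\beta_0\|_2^2$. If $\eps h\ge C_1$ and $N\le\eps^2h^{d/2}/C_1$, then
\[
\Prob\big\{E_N(\chi_B;Y)\ge\eps^2/(C_1h)\big\}\ge\eps^2/C_1.
\]
\end{theorem}

We need two lemmas. In this section, all constants depend only on $d$, $K$ and $O$. Since $\eps\le|O|$, by enlarging $C_1$ we may assume that $h$ is large.

The compact set $Z:=\bigcup_{k\in K_0}(\ol O+2\pi k)$ does not contain $0$. Fix $\delta>0$ with $\delta|\xi|<\pi$ on $Z$. Write $\chi_R:=\chi_{B(0,R)}$. For $R\in[\frac18,\frac14]$, define
\begin{equation}\label{shell}
F_\iota:=\sum_{\nu=0}^d(-1)^{d-\nu}\binom d\nu\chi_{R+(\iota+\nu)\delta/h},\qquad\iota=0,1.
\end{equation}
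For large $h$, all these radii lie in $[\frac18,\frac12]$. Taking differences suppresses the low frequencies, and using two functions avoids the zeros of the Bessel function.

\begin{lemma}\label{lem:shell}
We have $\|F_\iota\|_2^2\le C/h$ and $\|\wh{F_\iota}\|_\infty\le Ch^{-(d+1)/2}$. There are functions $q_0,q_1$, independent of $h$ and smooth near $Z$ uniformly in $R$, such that
\begin{equation}\label{invert}
h^{(d+1)/2}e^{-ihR|\xi|}\sum_{\iota=0}^1q_\iota(\xi)\wh{F_\iota}(h\xi)=1+O(1/h),\qquad\xi\in Z.
\end{equation}
\end{lemma}

\begin{proof}
The function $F_\iota$ is bounded and supported in a shell of thickness $d\delta/h$. This gives the first estimate.

We have $\wh{\chi_R}(\xi)=(2\pi R/|\xi|)^{d/2}J_{d/2}(R|\xi|)$. For radii in $[\frac18,\frac12]$, the standard estimates for Bessel functions give
\begin{gather*}
|\partial_R^m\wh{\chi_R}(\xi)|\le C_m(1+|\xi|)^{m-(d+1)/2},\\
\wh{\chi_R}(\xi)=R^{(d-1)/2}|\xi|^{-(d+1)/2}\big(c_de^{iR|\xi|}+\ol{c_d}\,e^{-iR|\xi|}+O(1/|\xi|)\big),
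\end{gather*}
where $c_d\ne0$. Use the first line with $m=d$ when $|\xi|\le h$, and with $m=0$ when $|\xi|>h$. This gives the bound for $\wh{F_\iota}$. By the second line, for $\xi\in Z$,
\[
h^{(d+1)/2}\wh{F_\iota}(h\xi)=e^{i(hR+\iota\delta)|\xi|}p(\xi)+e^{-i(hR+\iota\delta)|\xi|}\ol{p(\xi)}+O(1/h),
\]
where $p(\xi):=c_dR^{(d-1)/2}|\xi|^{-(d+1)/2}(e^{i\delta|\xi|}-1)^d$ does not vanish on $Z$. Hence \eqref{invert} holds with $q_1:=(2ip\sin(\delta|\xi|))^{-1}$ and $q_0:=-e^{-i\delta|\xi|}q_1$.
\end{proof}

For $k\in K_0$ and $\iota\in\{0,1\}$, define a function $\kappa_{k,\iota}$ and an operator $T_{k,\iota}$ by
\begin{gather*}
\wh{\kappa_{k,\iota}}(h\xi):=\ol{\beta_k(\xi)}\,q_\iota(\xi+2\pi k)\,e^{-ihR|\xi+2\pi k|},\\
T_{k,\iota}u(y):=\int e^{2\pi ihk\cdot x}\kappa_{k,\iota}(x-y)u(x)\,dx.
\end{gather*}
Fix a smooth function $\omega\ge0$ with integral $1$ and support in $\{|y|\le\frac18\}$.

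\begin{lemma}\label{lem:kernel}
For $k\in K_0$ we have $\int_{|x|\ge3/8}|\kappa_{k,\iota}(x)|dx\le Ch^{-2}$. For $k\in K$ and $\iota,\iota'\in\{0,1\}$, the form $Q_{k,\iota,\iota'}(u,v):=\int\omega\,T_{0,\iota}u\,\ol{T_{k,\iota'}v}\,dy$ satisfies
\begin{equation}\label{Q}
|Q_{k,\iota,\iota'}(u,v)|\le C\min\big(\|u\|_2\|v\|_2,\ h^{d/2}\|u\|_1\|v\|_1\big).
\end{equation}
\end{lemma}

\begin{proof}
By Fourier inversion, $\kappa_{k,\iota}(x)$ is $h^d$ times an oscillatory integral over $O$ with phase $h(x\cdot\xi-R|\xi+2\pi k|)$. For $|x|\ge3/8$, the gradient of this phase has length at least $h|x|/3$. Integrating by parts $d+2$ times, we get $|\kappa_{k,\iota}(x)|\le Ch^{-2}|x|^{-d-2}$. This proves the first claim.

The $L_2$ bound in \eqref{Q} holds because all $\wh{\kappa_{k,\iota}}$ are bounded. The kernel of $Q_{k,\iota,\iota'}$ at $(x,x')$ has modulus $|\int\omega(y)\kappa_{0,\iota}(x-y)\ol{\kappa_{k,\iota'}(x'-y)}dy|$. Writing $\omega$ as a Fourier integral, we bound it by $Ch^d\int|\wh\omega(\zeta)||I(\zeta)|d\zeta$, where
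\[
I(\zeta):=\int\wh{\kappa_{0,\iota}}(h\xi+\zeta)\ol{\wh{\kappa_{k,\iota'}}(h\xi)}e^{ih(x-x')\cdot\xi}d\xi=\int b(\xi)e^{ih\Psi(\xi)}d\xi.
\]
Here $b$ is supported in $O$ and bounded in $C^{d+2}$, and
\[
\Psi(\xi):=(x-x')\cdot\xi+R|\xi+2\pi k|-R|\xi+\zeta/h|.
\]
The integral vanishes unless $|\zeta/h|<2r$. In that case \eqref{hessian} gives $|\nabla\Psi(\xi+\eta)-\nabla\Psi(\xi)|\ge c|\eta|$ for $\xi,\xi+\eta\in O$. Moreover, all $\xi$-derivatives of positive order of $\Psi(\xi+\eta)-\Psi(\xi)$ are $O(|\eta|)$. Integrating by parts in $\xi$, we obtain
\begin{align*}
|I(\zeta)|^2&=\iint b(\xi+\eta)\ol{b(\xi)}e^{ih(\Psi(\xi+\eta)-\Psi(\xi))}d\xi\,d\eta\\
&\le C\int(1+h|\eta|)^{-d-1}d\eta\le Ch^{-d}.
\end{align*}
So the kernel is bounded by $Ch^{d/2}$, which is the $L_1$ bound in \eqref{Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alias}]
For $k\in K_0$ and $|y|\le\frac18$, define test functions $g_{k,y}$ by
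\[
\wh{g_{k,y}}(h(\xi+2\pi k)):=h^{-d/2}\,\ol{\beta_k(\xi)}\,e^{-ihy\cdot\xi}.
\]
Then $\|g_{k,y}\|_2^2=(2\pi)^{-d}\|\beta_k\|_2^2\le C$. By \eqref{alias}, $\la g_{0,y},\psi\ra=\sum_{k\in K}\la g_{k,y},\psi\ra$ for all $\psi\in Y$. Therefore \eqref{resolve} gives
\begin{equation}\label{start}
(2\pi)^{-d}\eps\le\sum_{\psi\in Y}|\la g_{0,y},\psi\ra|^2=\sum_{k\in K}\sum_{\psi\in Y}\la g_{0,y},\psi\ra\ol{\la g_{k,y},\psi\ra}.
\end{equation}

We next express the test functions through balls. Fix $R\in[\frac18,\frac14]$ and put $D:=\{|x|\le\frac12\}$. We claim that
\begin{equation}\label{synth}
\Big\|g_{k,y}-h^{1/2}\sum_{\iota=0}^1\int_De^{2\pi ihk\cdot x}\kappa_{k,\iota}(x-y)F_\iota(\cdot-x)\,dx\Big\|_2\le\frac Ch.
\end{equation}
If $D$ is replaced by $\R^d$, then by \eqref{invert} the subtracted function has Fourier transform $\wh{g_{k,y}}\cdot(1+O(1/h))$. For $x\notin D$ we have $|x-y|\ge3/8$. So the omitted part has norm $O(h^{-2})$ by Lemmas~\ref{lem:shell} and~\ref{lem:kernel}, and \eqref{synth} follows.

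Put $u_{\psi,\iota}(x):=\chi_D(x)\la F_\iota(\cdot-x),\psi\ra$. Insert \eqref{synth} into \eqref{start}, bound the errors by Bessel's inequality, and integrate against $\omega(y)$. The result is
\begin{equation}\label{bilinear}
(2\pi)^{-d}\eps\le\frac Ch+h\sum_{k\in K}\sum_{\iota,\iota'}\sum_{\psi\in Y}|Q_{k,\iota,\iota'}(u_{\psi,\iota},u_{\psi,\iota'})|.
\end{equation}
Every $\psi\in Y$ has norm at most $1$. By Lemma~\ref{lem:shell}, combined with Plancherel's theorem for the first estimate and Bessel's inequality for the second,
\begin{equation}\label{norms}
\|u_{\psi,\iota}\|_2^2\le Ch^{-d-1},\qquad\sum_{\psi\in Y}\|u_{\psi,\iota}\|_2^2\le C/h.
\end{equation}

Define
\[
\tau:=h^{-(d+2)/4},\qquad\Theta:=\sum_{\iota}\sum_{\psi\in Y}\int_D\min(|u_{\psi,\iota}(x)|^2,\tau^2)\,dx.
\]
Split $u_{\psi,\iota}=u^\sharp_{\psi,\iota}+u^\flat_{\psi,\iota}$, where $u^\sharp_{\psi,\iota}$ is the restriction to the set $\{|u_{\psi,\iota}|>\tau\}$. Then $\sum_{\psi,\iota}\|u^\flat_{\psi,\iota}\|_2^2\le\Theta$. The measures of these sets add up to at most $\Theta/\tau^2$. Hence, by the Cauchy--Schwarz inequality and \eqref{norms},
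\[
\sum_{\psi,\iota}\|u^\sharp_{\psi,\iota}\|_1^2\le Ch^{-d-1}\tau^{-2}\Theta=Ch^{-d/2}\Theta.
\]
In \eqref{bilinear}, apply the $L_1$ bound of \eqref{Q} to the terms with two factors $u^\sharp$, and the $L_2$ bound to the others. Using \eqref{norms} again, we get
\[
\eps\le C\big(h^{-1}+h\Theta+(h\Theta)^{1/2}\big).
\]
Also $h\Theta\le C$ by \eqref{norms}. If $\eps h\ge C_1$ and $C_1$ is large, it follows that $h\Theta\ge c\eps^2$.

Finally we return to single balls. The function
\[
G(x,R):=h\sum_\iota\sum_{\psi\in Y}\min(|\la F_\iota(\cdot-x),\psi\ra|^2,\tau^2)
\]
is bounded by $C$, and $\int_DG(x,R)dx\ge c\eps^2$ for every $R\in[\frac18,\frac14]$. So, with a smaller $c$, we have $G\ge c\eps^2$ on a subset of $D\times[\frac18,\frac14]$ of measure at least $c\eps^2$. The function $z\mapsto\min(|z|,\tau)$ is subadditive. By \eqref{shell}, at each point of this subset one of the balls $B=B(x,R+\nu\delta/h)$, $0\le\nu\le d+1$, satisfies
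\[
c'\eps^2\le h\sum_{\psi\in Y}\min(|\la\chi_B,\psi\ra|^2,\tau^2)\le Nh^{-d/2}+hE_N(\chi_B;Y).
\]
A single value of $\nu$ works on at least the fraction $1/(d+2)$ of the subset, and translation in $R$ preserves measure. The theorem follows by taking $C_1$ large.
\end{proof}

\section{Aliasing in Spaces Generated by Compactly Supported Functions}

The main result of this section is a version of Theorem~\ref{thm:lower} for a single level.

\begin{prop}\label{prop:level}
Let $\Phi$ be a finite nonempty set of nonzero compactly supported functions in $L_2(\R^d)$, let $O$ be a nonempty open set, and let $A>0$. There is $c>0$ such that the following holds for all large $j$. If $Y\subset S_j(\Phi)$ is a Bessel sequence with bound $1$ satisfying \eqref{resolve} with $h=2^j$, then
\[
\Prob\{E_N(\chi_B;Y)\ge c2^{-j}\}\ge c\qquad\text{for all }N\le c2^{jd/2}.
\]
\end{prop}

We first show that an aliasing relation is present in every frequency band.

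\begin{lemma}\label{lem:relation}
For $\Phi$ and $O$ as above, there are a finite nonempty set $K\subset\Z^d\setminus\{0\}$, a nonempty open set $O'\subset O$, and functions $\alpha_k\in C^\infty(O')$ such that
\[
\wh\varphi(\xi)=\sum_{k\in K}\alpha_k(\xi)\wh\varphi(\xi+2\pi k),\qquad\xi\in O',\ \varphi\in\Phi.
\]
\end{lemma}

\begin{proof}
Consider the matrix $M(\xi):=(\wh\varphi(\xi+2\pi k))_{\varphi\in\Phi,\,k\in\Z^d}$, and let $r\ge1$ be its largest rank over $\xi\in\R^d$. Choose an $r\times r$ minor $\Delta(\xi)$ that is not identically zero, with column set $K'$. Choose $m\in\Z^d$ with $0\notin K:=K'+m$. The minor with the same rows and column set $K$ is $\Delta(\xi+2\pi m)$.

Since the generators have compact support, $\Delta$ is real analytic. Hence the open set $O':=\{\xi\in O:\Delta(\xi+2\pi m)\ne0\}$ is not empty. On $O'$, the columns indexed by $K$ span all columns of $M(\xi)$, including the one indexed by $0$. The coefficients are smooth by Cramer's rule.
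\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:level}]
Take $K$, $O'$ and $\alpha_k$ from Lemma~\ref{lem:relation}. Choose an admissible ball in $O'$ and a nonzero smooth function $\beta_0$ with compact support in this ball. Put $\beta_k:=\alpha_k\beta_0$. After multiplying $\beta_0$ by a small constant, we have the derivative bounds required in Theorem~\ref{thm:alias}.

Let $h=2^j$. If $\psi=\varphi_{j;m}$ with $\varphi\in\Phi$, then $\wh\psi(h\xi)=h^{-d/2}e^{-im\cdot\xi}\wh\varphi(\xi)$, so \eqref{alias} holds. The relation \eqref{alias} is preserved by linear combinations and $L_2$ limits, so it holds on $S_j(\Phi)$. Now apply Theorem~\ref{thm:alias}, in which $\eps>0$ does not depend on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may scale $X$ to have Bessel bound $1$. For large $N$, let $j$ be the least integer with $N\le c2^{jd/2}$, where $c$ comes from Proposition~\ref{prop:level}. Then $2^{-j}\ge c'N^{-2/d}$. Apply the proposition to $Y=X\cap S_j(\Phi)$, and note that $E_N(f;X)\ge E_N(f;Y)$. Since $E_N$ decreases in $N$, the finitely many remaining $N$ are covered by reducing the constant. The last claim follows from Fatou's lemma.
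\end{proof}

Only the analyticity of $\wh\varphi$ was used. Theorem~\ref{thm:lower} therefore also holds for exponentially decaying generators.

\begin{proof}[Proof of Corollary~\ref{cor:error}]
Let $P_j$ be the orthogonal projection onto $S_j$, and let $Y\subset X$ be the given tight frame for $S_j\ominus S_{j-1}$. Since $\wh\phi(0)=1$ and $\wh\phi$ vanishes at infinity, $|\wh\phi(\xi)|^2-|\wh\phi(2\xi)|^2$ has a positive lower bound on some ball $O$ of diameter less than $\pi$. We have $\sum_{\psi\in Y}|\la f,\psi\ra|^2=\|P_jf\|_2^2-\|P_{j-1}f\|_2^2$. By \eqref{parseval}, $Y$ satisfies \eqref{resolve} with $h=2^j$. Choosing $j$ as in the preceding proof, we get $E_N(\chi_B;Y)\ge c2^{-j}$ with probability at least $c$.

Orthonormality and $\wh\phi(0)=1$ imply $\wh\phi(2\pi k)=0$ for $k\ne0$. So $P_j$ reproduces constants. Its kernel is supported within distance $C2^{-j}$ of the diagonal. Therefore $g:=(P_j-P_{j-1})\chi_B$ is supported in a $C2^{-j}$-neighborhood of $\partial B$, and its values there depend only on $\chi_B$ in another such neighborhood. This gives $\|g\|_2^2\le C2^{-j}$. For $\#\Lambda\le N$,
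\[
\Big\la\chi_B-\sum_{\psi\in\Lambda}\la\chi_B,\psi\ra\psi,\ g\Big\ra=\sum_{\psi\in Y\setminus\Lambda}|\la\chi_B,\psi\ra|^2\ge E_N(\chi_B;Y).
\]
On the event above, the squared error is thus at least $(c2^{-j})^2/(C2^{-j})\ge c'N^{-2/d}$. Small $N$ are again covered by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonstat}]
Scale $X$ to have Bessel bound $1$. Fix $k\in\Z^d\setminus\{0\}$ and shrink $O$ to a ball $B(\xi_0,r)$ that is admissible for $K=\{k\}$. Fix $\beta\in C_c^\infty(O)$ with $\beta=1$ on $B(\xi_0,r/2)$. By Bernstein's inequality, the derivatives of $\wh{\phi_j}$ of order $m$ are bounded by $L_j^m$. So, for a small fixed $c$, the functions
\[
\beta_0:=cL_j^{-d-2}\beta\,\wh{\phi_j}(\cdot+2\pi k),\qquad\beta_k:=cL_j^{-d-2}\beta\,\wh{\phi_j}
\]
satisfy the derivative bounds in Theorem~\ref{thm:alias}. As before, \eqref{alias} holds on $S_j(\{\phi_j\})$ with $h=2^j$.

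Put $\xi_1:=\xi_0+2\pi k$. The entire function $U(z):=\wh{\phi_j}(z\xi_1)$ has exponential type at most $L_j|\xi_1|$ and is bounded by $1$ on $\R$. Hence $|U(z)|\le e^{3L_j|\xi_1|}$ for $|z|\le3$. Apply the two-constants theorem in this disc, slit along $I:=[1,1+r/(4|\xi_1|)]$. Since $U(0)=1$, we get $\max_I|U|\ge e^{-CL_j}$. Together with $|\nabla\wh{\phi_j}|\le L_j$, this shows that
\[
\eps=A\|\beta_0\|_2^2\ge e^{-C'L_j}.
\]
Suppose that $L_j=o(j)$ along a subsequence. Along it, $\eps=h^{-o(1)}$. Apply Theorem~\ref{thm:alias} with $N=\lfloor\eps^2h^{d/2}/C_1\rfloor=h^{d/2-o(1)}$. We obtain balls with $E_N(\chi_B;X)\ge h^{-1-o(1)}=N^{-2/d-o(1)}$, which contradicts $p>2/d$.
\end{proof}

\section{Algorithm and Examples of Tensor Product Complex Tight Framelets with Optimal Sparsity}

In this section we construct the frames of Theorem~\ref{thm:upper}. For $d=2$ the tensor product framelet itself will do. For $d\ge3$ we add one finitely supported complex filter bank at each level.

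\begin{algorithm}\label{alg}
Let $\{a;b_1,\dots,b_s\}$ be as in Theorem~\ref{thm:upper}, with generators $\psi^0:=\phi$ and $\psi^1,\dots,\psi^s$. Let $w(t):=\cos(\pi t/2)\chi_{[-1,1]}(t)$.
\begin{enumerate}
\item[(S1)] For $\mu\in\{0,\dots,s\}^d$, put $\psi^\mu:=\psi^{\mu_1}\otimes\cdots\otimes\psi^{\mu_d}$.
\item[(S2)] At level $j\ge0$, put $n=n_j:=2^{\lceil j/2\rceil}$. For $\ell\in\{0,\dots,2n-1\}^d$, define
\[
g_{j,\ell}(k):=\prod_{\nu=1}^d(2n)^{-1/2}w(k_\nu/n)e^{i\pi\ell_\nu k_\nu/n},\qquad k\in\Z^d.
\]
\item[(S3)] Let $X$ consist of the integer shifts of $\phi\otimes\cdots\otimes\phi$ and the functions
\[
\psi_{j,\mu,\ell,m}:=\sum_{k\in\Z^d}g_{j,\ell}(k-nm)\psi^\mu_{j;k}
\]
for all $j\ge0$, $\mu\ne0$, $\ell$ as in (S2), and $m\in\Z^d$.
\end{enumerate}
\end{algorithm}

The discrete Fourier transform of length $2n$ gives
\begin{equation}\label{block}
\sum_\ell|\la v,g_{j,\ell}(\cdot-nm)\ra|^2=\sum_k|v(k)|^2\prod_{\nu=1}^dw(k_\nu/n-m_\nu)^2,\qquad v\in\ell_2(\Z^d).
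\end{equation}
Since $\sum_{m\in\Z}w(t-m)^2=1$, the sequences $g_{j,\ell}(\cdot-nm)$ form a tight frame for $\ell_2(\Z^d)$ with redundancy $2^d$. Hence $X$ is a tight frame with the properties in Theorem~\ref{thm:upper}(i). With the fast Fourier transform, the added step costs $O(j)$ operations per coefficient at level $j$.

From now on, constants may depend on $d$, $\rho$ and the filter bank. Put $\sigma:=2^{-j}n$, so that $1/n\le\sigma\le2/n$. All functions $\psi^\mu_{j;k}$ that enter $\psi_{j,\mu,\ell,m}$ are supported in $B_m:=B(\sigma m,C_0\sigma)$, for a fixed $C_0\ge1$. For $d\ge3$, define $q$ and $\theta$ by
\[
\frac1q=\frac12+\frac1{d-1/2},\qquad\theta:=\frac{d-1}{d-1/2}.
\]
Then $1<q<2d/(d+2)$ and $\theta<1$.

\begin{lemma}\label{lem:edge}
Let $d\ge3$ and let $\Omega$ satisfy \eqref{chart}. For all large $j$, all $\mu\ne0$ and all $m\in\Z^d$,
\[
\sum_\ell|\la\chi_\Omega,\psi_{j,\mu,\ell,m}\ra|^q\le Cn^{1-q-dq/2}.
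\]
The sum is zero unless $B_m$ meets $\partial\Omega$.
\end{lemma}

\begin{proof}
The filter bank identities give $\wh{\psi^\mu}(0)=0$ for $\mu\ne0$, which proves the last claim. Together with the decay of $\wh\phi$, this also gives
\begin{equation}\label{decay}
|\wh{\psi^\mu}(\xi/n)|\le C\frac{\min(1,|\xi|/n)}{P(\xi)},\qquad P(\xi):=\prod_{\nu=1}^d(1+|\xi_\nu|/n).
\end{equation}

We first estimate the coefficients of $f(x)=F(x/\sigma-m)$, where $F$ is any bounded compactly supported function. Put $W_1(t):=n^{-1}\sum_{k\in\Z}w(k/n)e^{ikt/n}$ and $W:=W_1\otimes\cdots\otimes W_1$. By Plancherel's theorem,
\[
\la f,\psi_{j,\mu,\ell,m}\ra=\frac{(\sigma/2)^{d/2}}{(2\pi)^d}\int\wh F(\xi)\,\ol{\wh{\psi^\mu}(\xi/n)}\,W(\xi-\pi\ell)\,d\xi.
\]
The second differences of $w(k/n)$ have $\ell_1$ norm $O(1/n)$. Therefore $|W_1(t)|\le C(1+\operatorname{dist}(t,2\pi n\Z))^{-2}$. It follows that, for each fixed $b>1$,
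\[
\sum_\ell|W(\xi-\pi\ell)|\le C,\qquad\int|W(\xi-\pi\ell)|P(\xi)^{-b}d\xi\le C_b.
\]
Fix $\alpha\in(0,1)$ with $\alpha+q(1-\theta)>1$, and take $b:=(q-\alpha)/(q-1)>1$. H\"older's inequality gives
\[
|\la f,\psi_{j,\mu,\ell,m}\ra|^q\le Cn^{-dq/2}\int|\wh F(\xi)\wh{\psi^\mu}(\xi/n)|^qP(\xi)^{q-\alpha}|W(\xi-\pi\ell)|\,d\xi.
\]
Sum over $\ell$, and use \eqref{decay} and $P(\xi)\ge1+|\xi|/n$. We obtain
\begin{equation}\label{transfer}
\sum_\ell|\la f,\psi_{j,\mu,\ell,m}\ra|^q\le Cn^{-dq/2}\mathcal I(F),\qquad\mathcal I(F):=\int|\wh F(\xi)|^q\frac{\min(1,|\xi|/n)^q}{(1+|\xi|/n)^\alpha}d\xi.
\end{equation}
The quantity $\mathcal I(F)$ is unchanged by translations and orthogonal changes of coordinates.

Now let $z\in B_m\cap\partial\Omega$. Use the coordinates \eqref{chart} at $z$, divided by $\sigma$. For large $j$, in the region $|t|,|u|\le3C_0$, the set $\Omega$ is given by $t>\Gamma(u):=\gamma(\sigma u)/\sigma$, and $|\Gamma|+|\nabla\Gamma|\le C/n\le1$. Choose smooth cutoffs $\eta_1(t)$ and $\eta_2(u)$, supported in this region and equal to $1$ for $|t|,|u|\le2C_0$. On $B_m$, the function $\chi_\Omega$ agrees almost everywhere with $F'+F''$, where
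\[
F':=\eta_1\eta_2\chi_{\{t>0\}},\qquad F'':=\eta_2\big(\chi_{\{t>\Gamma(u)\}}-\chi_{\{t>0\}}\big).
\]
By \eqref{transfer}, it suffices to show that $\mathcal I(F')+\mathcal I(F'')\le Cn^{1-q}$. Write $\xi=(\lambda,\xi')$ for the variable dual to $(t,u)$.

We have $|\wh{F'}(\xi)|\le C(1+|\lambda|)^{-1}|\wh{\eta_2}(\xi')|$. Hence
\[
|\wh{F'}(\xi)|\min(1,|\xi|/n)\le C\min(1/n,1/|\lambda|)\,(1+|\xi'|)|\wh{\eta_2}(\xi')|.
\]
Since $q>1$, this gives $\mathcal I(F')\le Cn^{1-q}$.

Put $v:=1+|\lambda|/n$. The Fourier transform of $F''$ in the variable $t$ is $-\eta_2(u)\int_0^{\Gamma(u)}e^{-i\lambda t}dt$. It is bounded by $C/(nv)$, and its gradient in $u$ is bounded by $C/n$. By Plancherel's theorem in $u$,
\[
\int(1+|\xi'|^2/v^2)|\wh{F''}(\lambda,\xi')|^2d\xi'\le C(nv)^{-2}.
\]
The function $(1+|\xi'|^2/v^2)^{-1/2}$ has norm $Cv^\theta$ in $L_{d-1/2}(\R^{d-1})$. So H\"older's inequality gives $\|\wh{F''}(\lambda,\cdot)\|_q\le Cn^{-1}v^{\theta-1}$. By the choice of $\alpha$,
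\[
\mathcal I(F'')\le Cn^{-q}\int_\R(1+|\lambda|/n)^{-q(1-\theta)-\alpha}d\lambda\le Cn^{1-q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It remains to prove (ii). Let $f=f_0+f_1\chi_\Omega\in\mathcal E_\rho$. The boundary $\partial\Omega$ is covered by boundedly many charts \eqref{chart}, so its $t$-neighborhood has volume $O(t)$ for bounded $t$.

Each $\psi^\mu_{j;k}$ is supported in a ball of radius $C2^{-j}$ about $2^{-j}k$. Call $k$ \emph{singular} at level $j$ if this ball meets $\partial\Omega$, and \emph{regular} otherwise. There are $O(2^{j(d-1)})$ singular indices, and for them $|\la f,\psi^\mu_{j;k}\ra|\le C2^{-jd/2}$. For regular indices and $\mu\ne0$, the Lipschitz condition and $\wh{\psi^\mu}(0)=0$ give $|\la f,\psi^\mu_{j;k}\ra|\le C2^{-j-jd/2}$. Only $O(2^{jd})$ of these coefficients are nonzero. Thus the regular coefficients at level $j$ have energy $O(2^{-2j})$, and the whole level has energy $O(2^{-j})$.

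It suffices to show that, for each large integer $J$, keeping $O(2^{Jd/2})$ coefficients leaves energy $O(2^{-J})$. We keep the nonzero low-pass coefficients and all nonzero coefficients at the levels $j\le J/2$. There are $O(2^{Jd/2})$ of them. We discard the levels $j>J$, whose energy is $O(2^{-J})$. By \eqref{block}, these statements hold both for the tensor product framelet and for the frame of Algorithm~\ref{alg}.

Let $d=2$, and let $X$ be the tensor product framelet. At the levels $J/2<j\le J$, keep the $O(2^J)$ singular coefficients. The regular ones have energy $O(2^{-J})$, which proves (ii) in this case.

Let $d\ge3$, and let $X$ be given by Algorithm~\ref{alg}. At the levels $J/2<j\le J$, write the coefficient sequence as $c'+c''$, where
\[
c'_{j,\mu,\ell,m}:=f_1(\sigma m)\la\chi_\Omega,\psi_{j,\mu,\ell,m}\ra,\qquad c''_{j,\mu,\ell,m}:=\la f-f_1(\sigma m)\chi_\Omega,\psi_{j,\mu,\ell,m}\ra.
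\]
On $B_m$, the function $f-f_1(\sigma m)\chi_\Omega$ differs from a constant by $O(\sigma)$. Consider the indices $k$ that belong to this $m$. Its inner product with $\psi^\mu_{j;k}$ is $O(\sigma2^{-jd/2})$ for singular $k$, and equals that of $f$ for regular $k$. By \eqref{block}, the energy of $c''$ at level $j$ is $O(\sigma^22^{-j}+2^{-2j})=O(2^{-2j})$. Hence $\|c''\|_2^2\le C2^{-J}$.

At level $j$, only $O(n_j^{d-1})$ balls $B_m$ meet $\partial\Omega$. Since $d-q(d+2)/2>0$, Lemma~\ref{lem:edge} gives
\[
\|c'\|_q^q\le C\sum_{j\le J}n_j^{d-q(d+2)/2}\le Cn_J^{d-q(d+2)/2}.
\]
Keep the coefficients at the positions of the $N':=n_J^d$ largest entries of $c'$. Every other entry of $c'$ has modulus at most $(N')^{-1/q}\|c'\|_q$. So these entries have energy at most
\[
(N')^{1-2/q}\|c'\|_q^2\le Cn_J^{d-2d/q}\,n_J^{2d/q-d-2}=Cn_J^{-2}\le C2^{-J}.
\]
Since $N'=O(2^{Jd/2})$, the proof is complete.
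\end{proof}

\begin{example}
Take the shortest complex filter bank in \cite[Example~1]{HMZ}, namely
\[
a=\{\tfrac14,\tfrac12,\tfrac14\}_{[-1,1]},\qquad b^p=\{-\tfrac{\sqrt2}8-\tfrac i4,\ \tfrac{\sqrt2}4,\ -\tfrac{\sqrt2}8+\tfrac i4\}_{[-1,1]},\qquad b^n=\ol{b^p}.
\]
Here $\phi$ is the hat function, so Theorem~\ref{thm:upper} applies. Algorithm~\ref{alg} produces tensor products of continuous, compactly supported, piecewise linear functions. The Fourier transform of $\psi_{j,\mu,\ell,m}$ at $2^j\xi$ has modulus $2^{-jd/2}|\wh{\psi^\mu}(\xi)\wh{g_{j,\ell}}(\xi)|$. The last factor is concentrated within $O(2^{-j/2})$ of $\pi\ell/n_j+2\pi\Z^d$, so the number of directions increases with $j$. For $d=3$ this tight frame has the rate $N^{-2/3}$. By Theorem~\ref{thm:lower}, the exponent cannot be improved by a smoother compactly supported refinable function, by multiwavelets, or by nonseparable filters.
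\end{example}

\begin{example}
The Haar filter bank $a=\{\frac12,\frac12\}_{[0,1]}$, $b_1=\{\frac12,-\frac12\}_{[0,1]}$ also satisfies the hypothesis of Theorem~\ref{thm:upper}. Thus the optimal exponent $2/d$ is attained in every dimension by a tensor product tight frame of compactly supported piecewise constant functions. In particular, the frequency separation of the first filter bank has no effect on the exponent.
\end{example}

\end{document}
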